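\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{belcher}{Belcher's Criterion}
\newtheorem{statement}{Statement}
\renewcommand{\thestatement}{\Alph{statement}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{step}{Replacement Step}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the generalized Belcher criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Suppose that a positive integer $n$ is a non-trivial sum of at most $n$
  units. Krenn, Thuswaldner and Ziegler showed, extending a criterion of
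  Belcher, that sums of units can then be rewritten so that no unit occurs
  more than $n-1$ times. We give a short elementary proof of their theorem.
  It rests on the observation that the rewriting never vacates a coset of a
  certain cyclic group, and it needs no finite generation hypothesis.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

The study of sums of distinct units goes back to Jacobson~\cite{Jacobson}, who
noticed in 1964 that all integers of $\Q(\sqrt2)$ and of $\Q(\sqrt5)$ are such
sums. By a result of \'Sliwa~\cite{Sliwa} there is no third quadratic field of
this kind. For his work on cubic fields, Belcher~\cite{Belcher} introduced the
following test.

\begin{belcher}
  If the maximal order of a number field is additively generated by its units,
  and if $2$ is a sum of two distinct units, then every element of that order
  is a sum of distinct units.
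\end{belcher}

Later Thuswaldner and Ziegler~\cite{TZ} allowed each unit to be repeated a
bounded number of times, and totally complex quartic fields were investigated
in~\cite{HZ,DMZ}. Very recently Misawa, Sawa and \v{S}piranec~\cite{MSS}
treated subrings of number fields that are additively generated by their units
and contain two multiplicatively independent units. They showed by a counting
argument that every element of such a ring is a sum of distinct units. Their
result does not include unit rank one, which is the rank of complex cubic
fields.

This note concerns the generalization of Belcher's criterion due to Krenn,
Thuswaldner and Ziegler~\cite{KTZ}, which has no condition on the rank. It is
phrased in terms of the following quantity.

\begin{definition}
  Let $R$ be a subring of a field $F$ of characteristic $0$, and let $\Gamma$
  be a subgroup of $F^*$. The \emph{unit sum height} $\omega_\Gamma(R)$ is the
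  least integer $k$, if there is one, such that every non-zero element of $R$
  is a linear combination of pairwise distinct elements of $\Gamma\cap R$ with
  coefficients in $\{1,\dots,k\}$.
\end{definition}

\begin{theorem}[Krenn, Thuswaldner and Ziegler]\label{thm:KTZ}
  Let $F$ be a subfield of $\C$, let $\Gamma\subset F^*$ be a finitely
  generated group containing $-1$, and let $R\subset F$ be a ring spanned over
  $\Z$ by finitely many elements of $\Gamma\cap R$. Let $n\geq I\geq2$ be
  integers. If there are $u_1,\dots,u_I\in\Gamma\cap R$, not all equal to $1$,
  with
  \begin{equation}\label{eq:unit}
    u_1+\dots+u_I=n,
  \end{equation}
  then $\omega_\Gamma(R)\leq n-1$.
\end{theorem}

We prove it in the following more general form.

\begin{theorem}\label{thm:main}
  Let $S\subset\C^*$ be closed under multiplication and let $n\geq I\geq2$ be
  integers. Suppose that \eqref{eq:unit} holds with $u_1,\dots,u_I\in S$, not
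  all equal to $1$. If $\alpha\neq0$ is a sum of $w$ elements of $S$, and of no
  fewer, then $\alpha$ is a sum of $w$ elements of $S$ none of which occurs
  more than $n-1$ times.
\end{theorem}

To obtain Theorem~\ref{thm:KTZ}, take $S=\Gamma\cap R$. This set is closed under
multiplication, satisfies $S=-S$, and spans $R$ over $\Z$. Hence every non-zero
$\alpha\in R$ is a sum of elements of $S$. Apply Theorem~\ref{thm:main} and
collect equal terms.

The only earlier proof of Theorem~\ref{thm:KTZ} known to us is the one
in~\cite[Section~2]{KTZ}. We take from it the basic strategy, which is to start
with a shortest representation and to apply~\eqref{eq:unit} repeatedly, as well
as the treatment of the case $I<n$ and the idea of following the growth of
absolute values. The difficulty is to show that the rewriting ends.
In~\cite{KTZ} the terms are placed in a lattice by means of multiplicatively
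independent generators. Configurations in a box are counted up to translation
until a wide gap appears, and the two sides of the gap are treated by induction,
with a recursively defined bound that keeps them apart. Our proof dispenses with
the lattice, the counting, the splitting and the induction. It reduces the
problem to the powers of a single number, where one passage to the limit
suffices. Belcher's own argument for $n=2$ was not available to us, and we make
no claim of priority in that case.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, without appeal to
any result from the literature. Section~\ref{sec:double-base} records a
consequence for double-base expansions.


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Plan of Proof]
  One of the $u_i$, call it $u$, has absolute value greater than $1$. Suppose
  that a shortest representation of $\alpha$ can be rewritten
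  by~\eqref{eq:unit} forever. Then its terms stay in finitely many cosets of
  $\langle u\rangle=\{u^k : k\in\Z\}$ (Statement~\ref{st:cosets}), and the
  largest term tends to infinity (Statement~\ref{st:growth}). Since the sum
  stays fixed, the leading terms must cancel exactly
  (Statement~\ref{st:cancel}). This cannot happen in a shortest representation.
\end{proof}

By a \emph{representation} we mean a tuple $(s_1,\dots,s_w)\in S^w$ with sum
$\alpha$. If $I<n$, then no representation contains $n$ copies of an element
$s$, because exchanging them for $u_1s,\dots,u_Is$ would contradict the
minimality of $w$. So let $I=n$.

If all $|u_i|$ were at most $1$, then taking real parts in~\eqref{eq:unit} would
give $u_1=\dots=u_n=1$. After renumbering we may therefore assume that
\begin{equation*}
  u:=u_1 \quad\text{satisfies}\quad |u|>1.
\end{equation*}

\begin{step}
  Given a representation and positions $j_1<\dots<j_n$ with
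  $s_{j_1}=\dots=s_{j_n}$, multiply $s_{j_i}$ by $u_i$ for $i=1,\dots,n$. We say
  that the step \emph{uses} the positions $j_1,\dots,j_n$.
\end{step}

By~\eqref{eq:unit} the result is again a representation, and we have to find one
to which no step applies. Suppose that there is none. Then there is an infinite
sequence of representations
\begin{equation*}
  \alpha=s_1(t)+\dots+s_w(t),\qquad t=0,1,2,\dots,
\end{equation*}
each obtained from its predecessor by one step.

\begin{statement}\label{st:cosets}
  The numbers $s_j(t)$, for all $j$ and $t$ together, lie in at most $w$ cosets
  of $\langle u\rangle$ in $\C^*$.
\end{statement}

\begin{proof}[Proof of \ref{st:cosets}]
  Call a coset occupied at time $t$ if it contains one of
  $s_1(t),\dots,s_w(t)$. A step removes copies of only one number $s$, and it
  inserts $us$, which lies in the same coset as $s$. So an occupied coset stays
  occupied forever. But at most $w$ cosets are occupied at any one time.
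\end{proof}

\begin{statement}\label{st:growth}
  We have $\max_j|s_j(t)|\to\infty$ as $t\to\infty$.
\end{statement}

\begin{proof}[Proof of \ref{st:growth}]
  Let $j$ be the least position that is used infinitely often. From some time on
  no smaller position is used, and then each step that uses $j$ multiplies $s_j$
  by $u$. Hence $|s_j(t)|\to\infty$.
\end{proof}

\begin{statement}\label{st:cancel}
  There are a time $t$ and a non-empty set $J\subset\{1,\dots,w\}$ with
  $\sum_{j\in J}s_j(t)=0$.
\end{statement}

\begin{proof}[Proof of \ref{st:cancel}]
  By~\ref{st:cosets}, each $s_j(t)$ is a power of $u$ times an element $c_j(t)$
  of a fixed finite set. Let $m(t)$ be the largest of the $w$ exponents at time
  $t$, so that
  \begin{equation*}
    s_j(t)=c_j(t)\,u^{m(t)-d_j(t)}
  \end{equation*}
  with integers $d_j(t)\geq0$ and $\min_j d_j(t)=0$. By~\ref{st:growth} we have
  $m(t)\to\infty$.

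  Pass to an infinite subsequence of times along which each $c_j(t)$ is a
  constant $c_j$, and each $d_j(t)$ either is a constant $d_j$ or tends to
  infinity. Let $J$ be the set of those $j$ for which $d_j(t)$ is constant. It
  is non-empty because $\min_j d_j(t)=0$. Letting $t\to\infty$ along the
  subsequence in
  \begin{equation*}
    \alpha\,u^{-m(t)}=\sum_{j=1}^w c_j\,u^{-d_j(t)}
  \end{equation*}
  gives $0=\sum_{j\in J}c_j\,u^{-d_j}$. Multiplying by $u^{m(t)}$, we obtain
  $\sum_{j\in J}s_j(t)=0$ for every $t$ in the subsequence.
\end{proof}

Deleting the subsum found in~\ref{st:cancel} expresses $\alpha$ as a sum of fewer
than $w$ elements of $S$. This contradiction proves Theorem~\ref{thm:main}, and
with it Theorem~\ref{thm:KTZ}. \qed

\begin{remark}
  We have shown that every sequence of replacement steps starting from a
  shortest representation is finite. For an arbitrary starting sum this is
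  false: the relation $4+(-2)=2$ turns the three terms $s,s,-2s$ into
  $s',s',-2s'$ with $s'=-2s$. The proof in~\cite{KTZ} also yields an explicit
  bound for the exponents that occur. That bound is not part of
  Theorem~\ref{thm:KTZ}, and our limit argument does not provide one.
\end{remark}

\begin{remark}
  The three statements have the following relatives. A forerunner
  of~\ref{st:cosets} is the analysis of the special relation $2=|p^x-q^y|$
  in~\cite[Section~4]{KTZ}, where the powers of $q$ are processed one at a time
  and each retains part of the weight. The replacement step is a move in a
  chip-firing game on a directed graph, cf.~\cite{BL}, and arguments saying that
  an occupied region keeps a chip are familiar in that subject. Distributing the
  chips according to the order of their labels, as we do for~\ref{st:growth}, is
  the rule of labeled chip-firing~\cite{HMP}. The proof of~\ref{st:cancel} is
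  the standard dominant-term argument for equations in powers of one number. For
  general finitely generated groups, the finiteness of the set of solutions of
  $s_1+\dots+s_w=\alpha$ without vanishing subsums rests on the Subspace
  Theorem, see~\cite{ESS}. Statement~\ref{st:cosets} is what allows us to avoid
  that result.
\end{remark}


\section{Application to Signed Double-Base Expansions}
\label{sec:double-base}

Two kinds of double-base expansions are considered in~\cite[Section~4]{KTZ}, one
for $\Z$ and one for $\Z[1/p,1/q]$. The second ring is not a finitely generated
$\Z$-module, but Theorem~\ref{thm:main} applies directly to both.

\begin{definition}
  Let $p,q\geq2$ be coprime integers, and let $(\Lambda,R)$ be either
  $(\N_0,\Z)$ or $(\Z,\Z[1/p,1/q])$. A \emph{signed double-base expansion} of
  $\alpha\in R$ is a finite sum
  \begin{equation*}
    \alpha=\sum_{i,j\in\Lambda}d_{ij}\,p^iq^j,\qquad d_{ij}\in\{-1,0,1\}.
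  \end{equation*}
  Its \emph{weight} is the number of non-zero digits $d_{ij}$.
\end{definition}

The existence part of the next statement is due to~\cite{KTZ}.

\begin{corollary}\label{cor:double-base}
  Put $S=\{\pm p^iq^j : i,j\in\Lambda\}$, and suppose that $2$ is a sum of two
  distinct elements of $S$. Then every non-zero $\alpha\in R$ has a signed
  double-base expansion. The least weight of such an expansion equals the least
  number $w$ of elements of $S$, repetitions allowed, whose sum is $\alpha$.
\end{corollary}

\begin{proof}
  Every non-zero element of $R$ is a sum of elements of $S$, so $w$ exists, and
  no expansion has weight less than $w$. By Theorem~\ref{thm:main} with $n=I=2$,
  the number $\alpha$ is a sum of $w$ distinct elements of $S$. No two of them
  are opposite, since $w$ is minimal. This sum is therefore an expansion of
  weight $w$.
\end{proof}

\begin{example}
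  Let $p=5$, $q=7$, $\Lambda=\N_0$ and $(u_1,u_2)=(7,-5)$. The number $9$ does
  not belong to $S$, and by parity it is not a sum of two elements of $S$. Thus
  $9=1+1+7$ is a shortest representation. The replacement steps
  \begin{equation*}
    (1,1,7)\longrightarrow(7,-5,7)\longrightarrow(49,-5,-35)
  \end{equation*}
  lead to the expansion $9=7^2-5-5\cdot7$, which has minimal weight.
\end{example}

The paper~\cite{KTZ} closes by asking how expansions of minimal weight can be
computed. Under the hypothesis of Corollary~\ref{cor:double-base}, one may ignore
the restriction on the digits while minimizing and restore it afterwards by
replacement steps. We do not address how to carry out the minimization
efficiently.


\end{document}
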